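# A chain-level Duflo–Kontsevich theorem for dg Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, Stiénon and Xu proved that, for a dg manifold, the Hochschild–Kostant–Rosenberg maps twisted by the square root of the Todd class identify the Cartan and Tamarkin–Tsygan calculi on cohomology. We prove that this isomorphism is induced by an equivalence of homotopy calculi. The result holds for every dg Lie algebroid of finite rank over an arbitrary commutative dg algebra.

## 1. The result

### 1.1 Setting

Let $K=\mathbb R$ or $\mathbb C$. A *dg Lie algebroid* $(A,L,Q)$ consists of:

- a unital $\mathbb Z$-graded commutative $K$-algebra $A$;
- a graded Lie–Rinehart algebra $L$ over $A$, finitely generated and projective as a graded module;
- a square-zero derivation $Q$ of degree $1$ of this structure.

A dg manifold gives an example, with $A$ its functions and $L$ its vector fields. In general $A$ need not be smooth, and $Q$ need not come from an element of $L$.

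Let $\mathcal E$ be the enveloping algebra of $(A,L)$, and let $\bar{\mathcal E}$ consist of the operators that kill $1$. Polyvectors, normalized polydifferential operators, forms and normalized polyjets are
$$T^p=S_A^p(L[-1]),\quad D^p=\bar{\mathcal E}[-1]^{\otimes_Ap},\quad \Omega^{-p}=\operatorname{Hom}_A(T^p,A),\quad C^{-p}=\operatorname{Hom}_A(D^p,A).$$
The superscript is the *Hochschild degree*. The grading inherited from $A$ and $L$ is the *internal degree*. The Hochschild differential $\partial$ is zero on $T$ and $\Omega$. Signs follow the Koszul rule and are usually suppressed.

For a bicomplex $(Y,\partial,Q)$ put
$$\operatorname{Tot}^nY=\Big\{(y_p)\in\prod_pY^{p,n-p}: y_p=0\text{ for }p\gg0\Big\},$$
with differential $\partial+Q$. This is the direct sum for $T,D$ and the direct product for $\Omega,C$, as in [LSX3]. Using normalized complexes does not change the calculus on cohomology.

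Let $\mathrm{hkr}:T\to D$ be antisymmetrization. Its transpose $\mathrm{hkr}^*:C\to\Omega$ sends $a_0\otimes\dots\otimes a_p$ to $\frac1{p!}a_0\,da_1\cdots da_p$.

An $L$-connection $\nabla$ on $L$ has Atiyah cocycle $\mathrm{At}=[Q,\nabla]$. The $k$-forms $s_k=\operatorname{str}(\mathrm{At}^k)$ are cocycles of total degree $0$, and their classes do not depend on $\nabla$. With the conventions of [LSX3], put
$$\hat A=\operatorname{Ber}\frac{\mathrm{At}}{e^{\mathrm{At}/2}-e^{-\mathrm{At}/2}},\qquad \mathrm{td}=e^{s_1/2}\hat A .$$
For a form $\eta$ of total degree $0$, the contraction $\eta^\sharp$ on $T$ is the transpose of $\eta\wedge$.

Let $\mathsf{calc}$ be the two-colored operad of calculi. A *homotopy calculus* is an algebra over $\mathsf{Calc}_\infty=\operatorname{Cobar}\operatorname{Bar}(\mathsf{calc})$. The Kontsevich–Soibelman operad $\mathsf{KS}$ acts on $(D,C)$. So a morphism $\mathsf{Calc}_\infty\to\mathsf{KS}$ makes $(\operatorname{Tot}D,\operatorname{Tot}C)$ a homotopy calculus.

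**Theorem.** *There is a quasi-isomorphism $\mathsf{Calc}_\infty\to\mathsf{KS}$, inducing the identity of $\mathsf{calc}$, with the following property. Let $(A,L,Q)$ be any dg Lie algebroid, let $t\in K$, and put $\tau=e^{ts_1}\hat A^{1/2}$. Then the strict Cartan calculus $(\operatorname{Tot}T,\operatorname{Tot}\Omega)$ and the homotopy calculus $(\operatorname{Tot}D,\operatorname{Tot}C)$ are joined by a zigzag of quasi-isomorphisms of homotopy calculi, which induces on cohomology*
$$\big(\mathrm{hkr}\circ\tau^\sharp,\ (\tau\wedge\mathrm{hkr}^*)^{-1}\big).$$
*For $t=\frac14$ one has $\tau=\mathrm{td}^{1/2}$.*

**Corollary.** *For every dg Lie algebroid:*

1. *The HKR maps twisted by $\mathrm{td}^{1/2}$ form an isomorphism of calculi on cohomology.*
2. *Up to chain homotopy, $\mathrm{hkr}\circ(\mathrm{td}^{1/2})^\sharp$ is the linear part of a $\mathsf{Ger}_\infty$-quasi-isomorphism $\operatorname{Tot}T\rightsquigarrow\operatorname{Tot}D$.*

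Part 1 follows by taking cohomology. Part 2 follows because quasi-isomorphisms of $\mathsf{Ger}_\infty$-algebras have $\infty$-inverses [LV, §10.4].

### 1.2 Previous results and what is new

**Todd-twisted isomorphisms.** These go back to Kontsevich [Ko] and Shoikhet [S]. For ungraded Lie algebroids on ringed sites, Calaque, Rossi and Van den Bergh obtained isomorphisms of Gerstenhaber algebras and precalculi in the derived category [CV1, CRV]. Liao, Stiénon and Xu treated the Gerstenhaber algebras of dg manifolds and Lie pairs [LSX1, LSX2].

The best result for dg manifolds is [LSX3]. Its main theorem is part 1 of the Corollary for tangent algebroids. At chain level it gives $L_\infty$ morphisms of Lie algebras and Lie modules, while products and contractions are compared on cohomology.

**Formality with all higher homotopies.** Without a homological vector field, $\mathsf{Ger}_\infty$-formality is due to Tamarkin [T] and was globalized in [DTT1, CV2]. Homotopy calculi of smooth varieties are treated in [DTT2]. Farr [F, Introduction] records that the effect of Tamarkin's morphism on hypercohomology is not known.

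Willwacher [W] extended the Kontsevich and Shoikhet morphisms to a $\mathsf{KS}_\infty$-morphism, for a non-strict structure on polyvectors and forms. He sketched its globalization to smooth, complex and algebraic manifolds.

**What is new.** The Theorem strengthens the main theorem of [LSX3] in two ways.

- The Todd-twisted isomorphism lifts to the whole homotopy calculus, with the strict Cartan structure on one side.
- Tangent algebroids of dg manifolds are replaced by arbitrary dg Lie algebroids.

To my knowledge the first statement is new for dg manifolds even at the level of $\mathsf{Ger}_\infty$-algebras, and the second is new even on cohomology.

As in Tamarkin's theorem, the homotopy commutative product on $D$ induces the cup product on cohomology. We do not claim that it is $A_\infty$-equivalent to the strict cup product.

### 1.3 Results used

Besides standard homotopical algebra [LV, H], we use three known facts.

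**Fact A** ([KS, §11], completed in [W]; see also [DTT2, §4]). The augmented two-colored dg operad $\mathsf{KS}$ acts on the normalized Hochschild cochains and chains of every unital associative algebra. Its operations are indexed by planar trees and by trees on a cylinder. They are signed sums of expressions built from the given cochains, the product, the unit and permutations of arguments. Its cohomology is $\mathsf{calc}$, acting by the usual operations. The operad is formal [KS, Prop. 11.3.3].

**Fact B** (HKR; see [R, C, CRV]). The map $\mathrm{hkr}$ is an $A$-linear homotopy equivalence for $\partial$. It identifies the $\partial$-cohomology of $(D,C)$ with the Cartan calculus $(T,\Omega)$. This consequence of the Poincaré–Birkhoff–Witt theorem does not involve $Q$, and its proof is unchanged by an internal grading.

**Fact C** ([S, §4], [LSX3]). For the single dg manifold $\mathfrak{sl}_2[1]$, the map $\mathrm{hkr}\circ(\hat A^{1/2})^\sharp$ is an algebra isomorphism on cohomology.

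Sections 3 and 4 construct the zigzag, and Sections 5–7 compute its effect on cohomology.

Section 3 adapts the construction of [DTT1]. Studying chains through an enveloping algebra is an idea of Tamarkin and Tsygan, used in [DTT2]. The use of jets follows [Ka, CV1], and wheels go back to [Ko, S]. Calabi–Yau varieties serve as test cases in [DRW].

## 2. Preliminaries

Until $\operatorname{Tot}$ is applied, the words "degree", "complex" and "quasi-isomorphism" refer to the Hochschild degree and to $\partial$. We regard $Q$ as a symmetry. The functor $\operatorname{Tot}$ is lax symmetric monoidal, so it preserves algebras over operads.

**Lemma 2.1.** *Let $F=\sum_{k\ge0}F_k:\operatorname{Tot}Y\to\operatorname{Tot}Z$ be a chain map, with $F_k$ of bidegree $(-k,k)$. If $F_0$ is a $\partial$-quasi-isomorphism, then $F$ is a quasi-isomorphism.*

*Proof.* Take a cocycle in the cone of $F$. Its component of highest Hochschild degree is a cocycle in the cone of $F_0$, so it can be removed by subtracting a coboundary. Repeat. The sum of the resulting primitives belongs to $\operatorname{Tot}$. ∎

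### The bimodules $M$ and $N$

The spaces $\mathcal O(p)=\mathcal E^{\otimes_Ap}$ of polydifferential operators form an operad containing a commutative product and a unit. It acts faithfully on its free algebra on countably many generators. Applying Fact A to that algebra gives the action of $\mathsf{KS}$ on $D$, and also the following structure.

Let $M^p\subset\mathcal O(p+1)$ consist of the operators $\mu(a_0,\dots,a_p)$ that are normalized in $a_1,\dots,a_p$. View them as functions of a Hochschild chain. Precomposition gives $M$ a differential and a right action of the chain operations of $\mathsf{KS}$, with cochain arguments in $D$. Postcomposition gives a commuting left action of $\mathcal E$.

Embed $D$ in $M$ by $\phi\mapsto a_0\phi(a_1,\dots,a_p)$. The induced chain map $\mathcal E\otimes_AD\to M$ is an isomorphism, by the Leibniz rule and induction on the order in $a_0$. Therefore
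$$C=\operatorname{Hom}_{\mathcal E}(M,A),\qquad N:=H(M)=\mathcal E\otimes_AT,\qquad \Omega=\operatorname{Hom}_{\mathcal E}(N,A).$$
The action of $\mathsf{KS}$ on $C$ is the transpose of its action on $M$.

The calculus operations $\iota_\gamma,\mathcal L_\gamma,d$ act on $N$ from the right. For $e=1\otimes1\in N^0=M^0$ we have
$$e\,\iota_\gamma=1\otimes\gamma,\qquad e\,\mathcal L_X=Xe\quad(X\in L),\qquad e\,d=0. \tag{1}$$
By (1) and the calculus relations, $\iota_\gamma$ preserves the order filtration of $\mathcal E\otimes_AT$, while $d$ and $\mathcal L_\gamma$ raise the order by at most one.

### Reflection

Taking mirror images of trees defines an involution $\sigma$ of $\mathsf{KS}$. It corresponds to passing to the opposite algebra. On $\mathsf{calc}$ it fixes the product and $\iota$, and changes the signs of the bracket, $\mathcal L$ and $d$.

Let $r$ reverse the arguments $a_1,\dots,a_p$, with the sign $(-1)^{p(p+1)/2}$. Our product is commutative, so $r$ is an automorphism of the complexes $D$ and $M$. It intertwines each operation $o$ with $\sigma o$. It acts on $T^p$ and $N^p$ by $(-1)^p$.

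**Lemma 2.2.** *There is a $\sigma$-equivariant quasi-isomorphism $\mathsf{Calc}_\infty\to\mathsf{KS}$ over $\mathbb R$ that induces the identity of $\mathsf{calc}$.*

*Proof.* Apply homotopy transfer along a $\sigma$-equivariant contraction of $\mathsf{KS}$ onto its cohomology. This gives an invariant codifferential on the graded cooperad underlying $\operatorname{Bar}(\mathsf{calc})$. Call the resulting dg cooperad $\mathcal B$. It comes with an equivariant morphism $\mathcal B\to\operatorname{Bar}(\mathsf{KS})$ whose linear part induces the identity.

Formality gives an isomorphism $\theta:\mathcal B\to\operatorname{Bar}(\mathsf{calc})$ with identity linear part. The automorphism $v=\theta^{-1}\sigma\theta\sigma$ of $\mathcal B$ is locally unipotent and satisfies $\sigma v\sigma=v^{-1}$. Hence $\theta v^{1/2}$ is equivariant, where $v^{1/2}=\exp(\frac12\log v)$.

We obtain an equivariant morphism $\operatorname{Bar}(\mathsf{calc})\to\operatorname{Bar}(\mathsf{KS})$. Its adjoint is the required map. ∎

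Fix such a map. We prove the Theorem for it.

## 3. Cochains

Let $\mathsf G=\operatorname{Cobar}\operatorname{Bar}(\mathsf{Ger})$ be the first color of $\mathsf{Calc}_\infty$. It contains the minimal resolution $\mathsf{Ger}_\infty$.

The bar construction of a $\mathsf{Ger}_\infty$-algebra $Y$ is $S^+(\operatorname{coLie}(Y[1])[1])[-2]$. It is spanned by products of words whose letters lie in $Y$. The operation attached to a product of $k$ words with $n$ letters in total has degree $3-n-k$, and $\sigma$ multiplies it by $(-1)^{k-1}$.

Following [DTT1], let $\mathfrak c$ be the Lie coalgebra spanned by words in $A\oplus L[-1]$ with at most one letter from $L$. Put
$$\Xi=S^+(\mathfrak c[1])[-2].$$
This is a subcoalgebra of the bar constructions of both $T$ and $D$. The bar differential of $T$ preserves it, because it multiplies adjacent letters within a word or brackets letters from two different words.

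**Lemma 3.1.** *The bar differentials of $T$ and $D$ agree on $\Xi$.*

*Proof.* It suffices to compare the structure operations on $\Xi$. Take a product of $k$ words with $n\geq2$ letters, of which $\ell\le k$ lie in $L$. The output has degree $3-n-k+\ell\le 3-n$.

For $n\ge4$ the output vanishes.

For $n=3$ it can be nonzero only if $\ell=k$. It then lies in $D^0$, where $r=1$. But equivariance says that $r$ multiplies it by $(-1)^{k-1+\ell}=-1$. So it vanishes.

For $n=2$ the output is a cocycle of degree at most $1$. In these degrees $D$ has no nonzero coboundaries, so Fact B determines the output. ∎

Let $R=\mathsf G\circ\Xi$ be the cobar construction of $\Xi$ in $\mathsf G$-algebras. Lemma 3.1 gives morphisms of $\mathsf G$-algebras
$$T\xleftarrow{\ \pi\ }R\xrightarrow{\ \varphi\ }D$$
that restrict to the identity on the one-letter generators $A\oplus L[-1]$. They are natural in $(A,L)$ and commute with its derivations. They also commute with $r$, which acts on $R$ by $\sigma$ on operations and by $-1$ on $L$.

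**Proposition 3.2.** *Both $\pi$ and $\varphi$ are quasi-isomorphisms.*

*Proof.* Let $\bar R=\mathsf{Ger}\circ\Xi$ be the strict cobar construction. Filter $R$ and $\bar R$ by
$$\nu=(\text{number of letters})-(\text{number of factors from }\Xi)\ge0 .$$
Every part of the differential, except that of the operad, lowers $\nu$. So $R\to\bar R$ is a quasi-isomorphism.

Next filter $\bar R\to T$ by the number of letters from $L$. The associated graded map is the same map for the algebroid with zero bracket and anchor. We may therefore assume that both are zero.

The map then factors through the commutative cobar construction $S^+(\mathfrak c[-1])$. The projection $\bar R\to S^+(\mathfrak c[-1])$ is a quasi-isomorphism. To see this, filter first by the number of letters and then by the number of commutative factors; the second filtration is finite for a fixed number of letters. What remains is the symmetric algebra on the Koszul complex of the Lie operad, evaluated on $\mathfrak c$.

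Write $A_+=K\oplus A$ for $A$ with a new unit adjoined. After adjoining a unit, $S^+(\mathfrak c[-1])$ becomes $S_{\tilde A}(\tilde L)$. Here $\tilde A$ and $\tilde L$ are the parts with zero and one letters from $L$. They are also the corresponding parts of the cobar–bar resolution of the square-zero extension $A\oplus L[-1]$. Hence $\tilde A\to A_+$ is a quasi-isomorphism, and $\tilde L\to L[-1]$ is a semifree resolution over $\tilde A$.

Since $L$ is projective over $A_+\cong K\times A$, it follows that $S^p_{\tilde A}\tilde L\to T^p$ is a quasi-isomorphism for $p\ge1$. This proves the claim for $\pi$.

Finally, $H(\varphi)H(\pi)^{-1}$ is an algebra endomorphism of $T=H(D)$ that fixes $A$ and $L$. So it is the identity. ∎

## 4. Chains

Let $U$ be the enveloping dg algebra of $R$ for the second color of $\mathsf{Calc}_\infty$. A left $U$-module is a complex $Y$ together with a homotopy calculus structure on $(R,Y)$ extending the structure on $R$. Explicitly, $U$ consists of the chain operations of $\mathsf{Calc}_\infty$ with their cochain inputs filled by elements of $\Xi$.

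Through $\pi$ and $\varphi$, both $N$ and $M$ are $(\mathcal E,U)$-bimodules.

Let $U_0$ be the same algebra for the algebroid $(A,0)$. It lies in degrees $\le0$. The subspace $A\cong Ae\subset N$ is a right $U_0$-submodule. Form the two-sided bar constructions
$$P=\operatorname{Bar}(A,U_0,U),\qquad \tilde N=\operatorname{Bar}(N,U,U).$$

We also need the version without $d$. Let $U^\circ\subset U$ be defined from the cobar–bar resolution of the suboperad of precalculi, and define $U_0^\circ,P^\circ,\tilde N^\circ$ accordingly.

**Lemma 4.1.** *The maps $P\to N$ and $P^\circ\to N$ given by $a\otimes u\mapsto aeu$ are quasi-isomorphisms. Moreover $H^0(U_0)=H^0(U_0^\circ)=A_+$, via $a\mapsto\iota_a$.*

*Proof.* The filtration by $\nu$ lets us replace all four algebras by the strict enveloping algebras of $\bar R$ and $\bar R_0$, where $\bar R_0$ belongs to $(A,0)$. We keep the same letters for them.

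Write $\bar R=S^+(\mathfrak l)$, with $\mathfrak l$ the free shifted Lie algebra on $\Xi$. The description of free calculi [DTT2, §2.1] and the Poincaré–Birkhoff–Witt theorem give
$$U=U^\circ\oplus dU^\circ,\qquad \operatorname{gr}U^\circ=S(\mathfrak l\oplus\mathfrak l[1]).$$
Here the filtration counts Lie derivatives, and the generators are the $\iota_y$ and $\mathcal L_y$ with $y\in\mathfrak l$.

By the rule $\mathcal L_{yy'}=\mathcal L_y\iota_{y'}\pm\iota_y\mathcal L_{y'}$, the dg algebra $\operatorname{gr}U^\circ$ is the algebra $\operatorname{Forms}(\bar R_+/K)$ of Kähler forms. Its differential is the one induced from $\bar R$.

The same description holds for $U_0$. There every term containing $\mathcal L$ or $d$ has negative degree, and such terms of degree $-1$ are closed. This gives the assertion about $H^0$.

The first formula gives $A\otimes^{\mathbb L}_{U_0}U\simeq A\otimes^{\mathbb L}_{U^\circ_0}U^\circ$. So it suffices to treat $P^\circ$.

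The differential strictly lowers $\nu$, so $\bar R_+$ is a semifree commutative algebra over $\bar R_{0+}$. Hence
$$\operatorname{gr}P^\circ\simeq\operatorname{Forms}(G/A),\qquad G=A\otimes_{\bar R_{0+}}\bar R_+ .$$
By Proposition 3.2, $G\simeq A\otimes^{\mathbb L}_{A_+}T_+=T$. Both $G$ and $T=S_A(L[-1])$ are cofibrant commutative dg $A$-algebras. Therefore
$$\operatorname{Forms}(G/A)\simeq\operatorname{Forms}(T/A)=S_A(L)\otimes_AT.$$

Filter $N$ by order. The map $P^\circ\to N$ is filtered, and $\operatorname{gr}N=S_A(L)\otimes_AT$. By (1),
$$e\,\mathcal L_{X_1}\cdots\mathcal L_{X_k}\iota_\gamma=X_1\cdots X_k\otimes\gamma .$$
So the associated graded map induces the identity of $S_A(L)\otimes_AT$. The filtrations are exhaustive and bounded below, and the lemma follows. ∎

### Rigidity

Let a Lie algebra $\mathfrak g$ act on complexes $Y$ and $Z$. Write
$$\operatorname{Hom}^{\mathfrak g}(Y,Z)=\prod_{k\ge0}\operatorname{Hom}(\wedge^k\mathfrak g\otimes Y,Z)[-k]$$
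for the Chevalley–Eilenberg complex, formed with maps of internal degree $0$. For $\mathfrak g=KQ$ it is the complex of series $\sum_{k\ge0}F_k$, with $F_k$ of internal degree $k$ and differential $[\partial+Q,-]$.

Now let $\mathfrak g$ act on $(A,L)$ by derivations. For an equivariant dg $(\mathcal E,U)$-bimodule $M'$, let
$$\mathcal H(M')\subset\operatorname{Hom}^{\mathfrak g}(\tilde N,M')$$
be the subcomplex of bimodule maps. Define $\mathcal H^\circ(M')$ in the same way from $U^\circ$.

**Lemma 4.2.** *Suppose that $M'$ lies in degrees $\ge0$, and that $\partial=0$ and $\iota_1=\mathrm{id}$ on $M'^0$. Then $\psi\mapsto\psi_0(e)$ identifies $H^0\mathcal H(M')$ with the space of $\mathfrak g$-invariant $m\in M'^0$ of internal degree $0$ such that*
$$m\,\iota_a=am,\qquad m\,\mathcal L_X=Xm\qquad(a\in A,\ X\in L). \tag{2}$$
*The same holds for $\mathcal H^\circ(M')$.*

*Proof.* The argument is the same in both cases.

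*Step 1.* By Lemma 4.1, the cone $Z$ of $P\to\tilde N$ is contractible as a complex. Filtering by bar length shows that $\operatorname{Hom}_U(P,Z)$ and $\operatorname{Hom}_U(\tilde N,Z)$ are acyclic. Hence so is $\operatorname{Hom}_U(Z,Z)$. Thus $P\to\tilde N$ is a $U$-linear homotopy equivalence.

*Step 2.* Let $Y$ be concentrated in degree $0$. The complex
$$\operatorname{Hom}_U(Y\otimes P,M')=\prod_j\operatorname{Hom}(Y\otimes A\otimes U_0[1]^{\otimes j},M')$$
lies in degrees $\ge0$. Its $0$-cocycles are the $A_+$-linear maps $Y\otimes A\to M'^0$. By Step 1, $\operatorname{Hom}_U(Y\otimes\tilde N,M')$ has no negative cohomology, and evaluation at $e$ identifies its $H^0$ with $\operatorname{Hom}(Y,M'^0)$.

*Step 3.* Each $N^p$ is a summand of a free $\mathcal E$-module. So $\operatorname{Bar}(\mathcal E,\mathcal E,N)\to N$ is an $\mathcal E$-linear homotopy equivalence. Filter by $k$ and by the bar length in $U$. This shows that replacing $\tilde N$ by $\operatorname{Bar}(\mathcal E,\mathcal E,\tilde N)$ does not change the cohomology of $\mathcal H(M')$. The new complex is
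$$\prod_{k,i\ge0}\operatorname{Hom}_U(\wedge^k\mathfrak g\otimes\mathcal E^{\otimes i}\otimes\tilde N,M')[-k-i].$$

It is complete for the filtration by $k+i$. By Step 2, the part with $k+i\ge2$ has no cohomology below degree $2$. So $H^0$ is the kernel of the first differential of the spectral sequence, acting on $H^0\operatorname{Hom}_U(\tilde N,M')$.

Let $F$ be a class in this last space, with $F(e)=m$. By Step 2, it lies in the kernel exactly when $m$ is $\mathfrak g$-invariant and $F(ue)=um$ for all $u\in\mathcal E$. The induced map $N^0\to M'^0$ commutes with $\iota_a$ and $\mathcal L_X$, and $A$ and $L$ generate $\mathcal E$. By (1), the condition $F(ue)=um$ is therefore equivalent to (2). ∎

### The zigzag

Apply Lemma 4.2 with $\mathfrak g=KQ$, $M'=M$ and $m=e$. We obtain a cocycle $\psi=\sum\psi_k\in\mathcal H(M)$ with $\psi_0(e)=e$.

Since $e$ generates the bimodule $N$, the map $\psi_0$ induces the identity on cohomology. By projectivity, its restriction to $N\subset\tilde N$ is $\mathcal E$-linearly homotopic to the homotopy equivalence $1\otimes\mathrm{hkr}$.

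Put $\tilde\Omega=\operatorname{Hom}_{\mathcal E}(\tilde N,A)$, a left $U$-module. The augmentation $\tilde N\to N$ is an $\mathcal E$-linear homotopy equivalence. So $\Omega\to\tilde\Omega$ and $\psi_0^*:C\to\tilde\Omega$ are quasi-isomorphisms. After applying $\operatorname{Tot}$, Lemma 2.1 gives quasi-isomorphisms of homotopy calculi
$$(T,\Omega)\xleftarrow{(\pi,1)}(R,\Omega)\longrightarrow(R,\tilde\Omega)\xleftarrow{(1,\psi^*)}(R,C)\xrightarrow{(\varphi,1)}(D,C). \tag{3}$$
On total cohomology, (3) induces an isomorphism of calculi $(\Phi,\Psi^{-1})$, where
$$\Phi=\varphi\pi^{-1},\qquad \Psi(\zeta)=\zeta\circ\psi|_N .$$
It remains to compute $\Phi$ and $\Psi$.

## 5. A universal formula

### 5.1 The universal algebroid

Consider vector spaces $V,V'$ with an arbitrary pairing $V\otimes V'\to K$. Let $\mathcal S$ be the tensor category whose objects are the expressions
$$Y=\bigoplus_{a,b}Y_{a,b},\qquad Y_{a,b}=(E_{a,b}\otimes V^{\otimes a}\otimes V'^{\otimes b})_{S_a\times S_b},$$
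where the $E_{a,b}$ are representations of $S_a\times S_b$. Morphisms are given on each $Y_{a,b}$ by linear maps of the coefficients, permutations and contractions. They preserve the *weight* $b-a$.

Distinct contraction patterns are linearly independent in large dimension. So an identity that holds for all finite-dimensional $V,V'$ holds formally, and remains true when we substitute dg modules for $V,V'$.

The pair $A^u=S(V')$, $L^u=S(V')\otimes V$ is a Lie algebroid, with $V$ acting by constant vector fields. Its objects
$$\mathcal E^u=S(V')\otimes S(V),\quad N^u=\mathcal E^u\otimes S(V[-1]),\quad M^{u,p}=S(V')\otimes S(V)\otimes S^+(V)^{\otimes p}$$
lie in $\mathcal S$. So do $T^u,D^u,R^u,U^u,P^u,\tilde N^u$ and all their structure maps. The Lie algebra
$$\mathfrak w=S^{\ge2}(V')\otimes V$$
acts on $(A^u,L^u)$ by derivations, and hence on all these objects.

**Lemma 5.1.** *The maps $R^u\to T^u$, $P^u\to N^u$ and $P^{\circ u}\to N^u$ are homotopy equivalences of complexes in $\mathcal S$.*

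*Proof.* Write the differential of the cone as $\partial_0+\partial_+$, where $\partial_0$ involves no contraction and $\partial_+$ lowers $a$. Proposition 3.2 and Lemma 4.1, applied with the zero pairing, show that $\partial_0$ is acyclic.

Representations of $S_a\times S_b$ are semisimple, so $\partial_0$ has a contracting homotopy $h$ that involves no contraction. Then $[\partial,h]=1+[\partial_+,h]$ is invertible, because the second term lowers $a$. A complex with a null-homotopic automorphism is contractible. ∎

This has two consequences.

First, $\pi^*:\operatorname{Hom}^{\mathfrak w}(T^u,D^u)\to\operatorname{Hom}^{\mathfrak w}(R^u,D^u)$ is a quasi-isomorphism. Choose a $0$-cocycle $\phi^u$ such that $\phi^u\pi$ is cohomologous to $\varphi$.

Second, the proof of Lemma 4.2 applies in $\mathcal S$ with $\mathfrak g=\mathfrak w$. Indeed, that proof used only the contractibility of the cone and the fact that $N$ is a summand of a free module. An "element" $m$ now means a morphism $K\to M^{u,0}$, and these are the multiples of $e$. Hence
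$$H^0\mathcal H(M^u)\cong H^0\mathcal H^\circ(M^u)\cong K. \tag{4}$$
Let $\psi^u\in\mathcal H(M^u)$ be a cocycle with $\psi^u_0(e)=e$. We choose $\phi^u$ and $\psi^u$ over $\mathbb R$.

### 5.2 Wheels

Let $\Lambda=\operatorname{Hom}^{\mathfrak w}(S(V[-1]),K)$, where both $\mathfrak w$-actions are trivial. It is an algebra under convolution.

Draw an element of $\mathfrak w$ as a vertex with one output and at least two symmetric inputs. The *wheel* $s_k\in\Lambda$ joins $k$ quadratic vertices in a cycle and contracts their remaining inputs with $\wedge^kV$. We fix its scalar normalization in §5.3.

**Lemma 5.2.**

1. *The complex $\Lambda$ is concentrated in degree $0$ and equals $K[[s_1,s_2,\dots]]$.*
2. *Let $F\in\operatorname{Hom}^{\mathfrak w}(T^u,M^u)$ have degree $0$. There are $h_q\in\Lambda$ such that the component of $F(\gamma)$ in $M^{u,q}$, with its coefficients evaluated at the origin, is $\mathrm{hkr}\big((h_q^\sharp\,\gamma(0))_q\big)$.*

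*Proof.* The inputs of a vertex are symmetric. So at most one of them can be contracted with an exterior power of $V$.

(1) Consider a nonzero diagram $\wedge^k\mathfrak w\otimes\wedge^pV\to K$. The preceding remark gives $p\le k$. Each vertex has weight at least $1$, so $p\ge k$. Thus $p=k$ and all vertices are quadratic. Each vertex receives one vector from $\wedge^kV$ and one output of a vertex. The diagram is therefore a union of wheels.

Such diagrams correspond to conjugacy classes in $S_k$, since the signs from the two exterior powers cancel. This gives the stated basis.

(2) The component in question is a morphism
$$\wedge^k\mathfrak w\otimes S(V')\otimes\wedge^{k+q}V\longrightarrow S(V)\otimes S^+(V)^{\otimes q}.$$
The source has weights $\ge-q$ and the target has weights $\le-q$. So only the part
$$\wedge^k(S^2V'\otimes V)\otimes\wedge^{k+q}V\longrightarrow V^{\otimes q}$$
can be nonzero.

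All $2k$ inputs must be contracted. At most $k$ of them meet $\wedge^{k+q}V$, and there are only $k$ vertex outputs. So the vertices again form wheels. The remaining $q$ vectors pass antisymmetrically to the target. ∎

Apply part 2 to $\phi^u$, using $D^u\subset M^u$, and to $\psi^u|_{T^u}$. Call the resulting series $f_q$ and $g_q$ respectively. They have constant term $1$, because $\phi^u_0$ and $\psi^u_0$ induce the identity on cohomology.

### 5.3 Passing to an arbitrary algebroid

Let $J=\operatorname{Hom}_A(\mathcal E,A)$ be the jet algebra of $(A,L,Q)$. It has the augmentation $\epsilon(\xi)=\xi(1)$, whose kernel $I$ satisfies $I/I^2=L^\vee$. Let $L_J$ be the module of continuous $A$-linear derivations of $J$.

The formulas
$$j(a)(u)=u(a),\qquad (j(X)\xi)(u)=\xi(uX)$$
define a morphism of dg Lie algebroids $j:(A,L)\to(J,L_J)$. We have $\epsilon j=\mathrm{id}_A$, and $j(X)$ has value $X$ at the origin. Hence $L_J=J\otimes_AL$, where the tensor product is taken along $j$.

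Choose an $A$-linear splitting $L^\vee\to I$. By the Poincaré–Birkhoff–Witt theorem it identifies $J$ with $\hat S_A(L^\vee)$. Since $Q$ preserves $I$, it takes the form
$$Q=Q_{\rm lin}+\omega,\qquad \omega\in\hat S_A^{\ge2}(L^\vee)\otimes_AL,\qquad Q_{\rm lin}\omega+\tfrac12[\omega,\omega]=0 .$$
Here $Q_{\rm lin}$ is induced by the dg module structure of $L^\vee$.

Modulo $I^3$, the splitting is dual to a projection of the operators of order $\le2$ in $\bar{\mathcal E}$ onto $L$. Writing it as $XY\mapsto\nabla_XY$ defines a torsion-free connection. The quadratic part of $\omega$ is the commutator of $Q$ with the splitting. So it is $\mathrm{At}=[Q,\nabla]$, up to a universal nonzero factor. Normalize the wheels so that $s_k$ evaluates on $\omega$ to $\operatorname{str}(\mathrm{At}^k)$.

For $Y\in\mathcal S$ put
$$\widehat Y=\bigoplus_a\prod_bY_{a,b}(L,L^\vee),$$
with tensor products over $A$. This is a lax symmetric monoidal functor, which we apply degreewise to complexes. Every morphism of $\mathcal S$ commutes with $Q_{\rm lin}$.

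If $\mathfrak w$ acts on $Y$, give $\widehat Y$ the internal differential $Q_{\rm lin}+\omega$. The Maurer–Cartan equation shows that
$$F\longmapsto F^\omega=\sum_k\frac1{k!}F_k(\omega,\dots,\omega;-)$$
is a chain map $\operatorname{Hom}^{\mathfrak w}(Y,Z)\to\operatorname{Hom}^{KQ}(\widehat Y,\widehat Z)$.

The complexes $\widehat{T^u},\widehat{D^u},\widehat{N^u},\widehat{M^u}$ are $T,D,N,M$ for the algebroid $(J,L_J)$. The objects $R$ and $U$ are built from tensor powers of $A$ and $L$ using only the algebroid operations. So $j$ induces maps
$$j:Y\to\widehat{Y^u},\qquad Y=T,D,N,M,R,U,\tilde N,$$
that respect all the structures, including $Q$.

**Proposition 5.3.** *On total cohomology,*
$$\Phi(\gamma)=\sum_q\mathrm{hkr}\big((f_q^\sharp\gamma)_q\big),\qquad \Psi(\zeta)=\sum_qg_q\wedge(\mathrm{hkr}^*\zeta)_q ,$$
*where the subscript $q$ denotes the $q$-vector or $q$-form component.*

*Proof.* The augmentation $\epsilon$ gives a map of bicomplexes $\widehat{D^u}=J\otimes_AD\to D$ that is left inverse to $j$. Therefore
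$$\varphi=\epsilon\,\widehat\varphi\,j\simeq\epsilon\,(\phi^u)^\omega\,\widehat\pi\,j=\big(\epsilon\,(\phi^u)^\omega j\big)\,\pi .$$
Lemma 5.2 now gives the first formula.

For the second, regard $\widehat{M^u}$ as an $(\mathcal E,U)$-bimodule through $j$. Both $j\psi$ and $(\psi^u)^\omega j$ are cocycles in $\mathcal H(\widehat{M^u})$ whose leading term sends $e$ to $e$. By Lemma 4.2 they are cohomologous.

A cocycle $\zeta\in\operatorname{Tot}C$ extends $J$-linearly to a polyjet $\zeta_J:\widehat{M^u}\to J$ of $(J,L_J)$. The composite $\epsilon\zeta_J$ is an $A$-linear cocycle. It vanishes on $I\widehat{M^u}$ and satisfies $\epsilon\zeta_Jj=\zeta$. Hence
$$\Psi(\zeta)=\epsilon\zeta_J\,j\psi|_T\quad\text{is cohomologous to}\quad \epsilon\zeta_J\,(\psi^u)^\omega j|_T$$
in $\operatorname{Tot}\operatorname{Hom}_A(T,A)$. Apply Lemma 5.2 again. ∎

## 6. Determining the series

Put $g=g_0$. We show that $g=\hat A^{1/2}$, and that every $f_q$ and $g_q$ in Proposition 5.3 can be replaced by $g$.

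### Step 1. The series $\log g$ is linear in the $s_k$.

Define $\mathrm{wh}:\mathcal H^\circ(M^u)\to\Lambda$ as follows. Restrict a cochain to $T^u$, project its values to $M^{u,0}=\mathcal E^u$, apply them to the function $1$, and evaluate at the origin. By $A^u$-linearity the result factors through $S(V[-1])$.

This is a chain map, and $\mathrm{wh}(\psi^u)=g$. By (4) and Lemma 5.2(1),
$$\mathrm{wh}(\chi)\in Kg\quad\text{for every $0$-cocycle }\chi\in\mathcal H^\circ(M^u). \tag{5}$$

Let $W=K^n$, and substitute $(V\oplus W,V'\oplus W^*)$ for $(V,V')$. We mark the resulting objects with the subscript $V\oplus W$, and put $\mathfrak w_W=S^{\ge2}W^*\otimes W$. We use two maps.

- Setting $W$ and $W^*$ to zero gives $\rho:M^u_{V\oplus W}\to M^u$. This is a $\mathfrak w$-equivariant chain map of $(\mathcal E^u,U^u)$-bimodules. It kills the image of the action of $\mathfrak w_W$.
- For $w\in\wedge^mW$, the operator $\iota_w$ commutes with $\iota_\beta$ and $\mathcal L_\beta$ for all $\beta\in T^u$. Applying it to the factor $N$ gives a bimodule map $\tilde N^{\circ u}\to\tilde N^{\circ u}_{V\oplus W}$, written $v\mapsto wv$. It does not commute with $d$, which is why we use $U^\circ$.

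Take an invariant tensor
$$z=\sum x_1\wedge\dots\wedge x_m\otimes w\ \in\ \big(\wedge^m(S^2W^*\otimes W)\otimes\wedge^mW\big)^{GL(W)},$$
and define a cochain of degree $0$ in $\mathcal H^\circ(M^u)$ by
$$\chi_k(y_1,\dots,y_k;v)=\sum\pm\rho\,\psi^u_{m+k}(x_1,\dots,x_m,y_1,\dots,y_k;wv).$$

We claim that $\chi$ is a cocycle. Evaluate the cocycle equation of $\psi^u$ on these arguments. Besides the terms of the equation for $\chi$, it has four kinds of terms.

1. Terms containing $[x_i,y_l]$ vanish, because these brackets are zero.
2. Terms in which $x_i$ acts on the output are killed by $\rho$.
3. If $x_i$ acts on $wv$, the result is a sum of left multiples of elements of $W^*$. These terms vanish by the $\mathcal E$-linearity of $\psi^u$ and the definition of $\rho$.
4. Terms containing $[x_i,x_l]$ involve the Chevalley–Eilenberg boundary of $z$, an invariant in $\wedge^{m-1}\mathfrak w_W\otimes\wedge^mW$. By the first fundamental theorem of invariant theory, such invariants are spanned by diagrams. In each diagram two of the $m$ exterior vectors meet the same vertex. So the boundary is zero.

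This proves the claim.

On $\mathfrak w\oplus\mathfrak w_W$ the wheel $s_k$ restricts to $s_k+s_k'$, where $s'_k$ is the wheel of $W$. Hence $\mathrm{wh}(\chi)=\pm\langle g(s+s'),z\rangle$. As $m$ and $n$ vary, the tensors $z$ separate the elements of $\Lambda$. So (5) gives $g(s+s')=g(s)h(s')$ for some series $h$.

Setting $s=0$ gives $h=g$. Thus $\log g$ is additive, and hence linear.

### Step 2. Only even wheels occur in $g$.

The cochain $r\psi^ur$ is a cocycle whose leading term sends $e$ to $e$. By (4) it is cohomologous to $\psi^u$. Its image under $\mathrm{wh}$ is $g(-s_1,s_2,-s_3,\dots)$. Together with Step 1, this gives
$$g=\exp\sum_{k\ge1}a_ks_{2k}$$
for some real numbers $a_k$.

### Step 3. For all $q$, we have $g_q=g$ and $f_q\equiv g \pmod{s_1}$.

A complex manifold has the Dolbeault algebroid $(\mathcal A^{0,\bullet},\mathcal A^{0,\bullet}(T^{1,0}),\bar\partial)$. There $s_k$ is a universal nonzero multiple of the $k$-th power sum of the Chern roots.

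The top power sum has nonzero integral on $\mathbb P^n$. For $n\ge2$ the same is true on a smooth Calabi–Yau hypersurface in $\mathbb P^{n+1}$, where the integral is $(n+2)\big((n+2)-(n+2)^n\big)$. For products of such manifolds, the matrix of integrals of monomials in the $s_k$ is triangular with nonzero diagonal [MS, §16]. Consequently:

- products of projective spaces detect every nonzero element of $\Lambda$;
- products of these Calabi–Yau hypersurfaces detect every nonzero element of $\Lambda/(s_1)$.

Let $\Sigma$ be one of these products. Work on $\Sigma\times\mathbb C^q$, with coordinates $z_i$ and coordinate vector fields $\partial_i$ on the second factor. The characteristic classes are pulled back from $\Sigma$. Consider the cocycle
$$\zeta=\sum_{\kappa\in S_q}\operatorname{sgn}(\kappa)\,1\otimes z_{\kappa(1)}\otimes\dots\otimes z_{\kappa(q)},\qquad \mathrm{hkr}^*\zeta=dz:=dz_1\cdots dz_q .$$
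Since $(\Phi,\Psi^{-1})$ is an isomorphism of calculi,
$$\Psi(\iota_{\Phi\gamma}\zeta)=\iota_\gamma\Psi(\zeta)=\iota_\gamma(g_q\wedge dz) \tag{6}$$
for every cohomology class $\gamma$ of polyvectors.

Each $\partial_i\in L\subset R$ is a total cocycle, so $\Phi(\partial_i)=\partial_i$. Take $\gamma=\partial_1\cdots\partial_q$. Then $\iota_{\Phi\gamma}\zeta=\pm1$, and (6) gives $g=\pm g_q$ on $\Sigma$. The constant terms show that the sign is $+$. Using products of projective spaces, we conclude that $g_q=g$ in $\Lambda$.

Now let $\Sigma$ be a product of Calabi–Yau hypersurfaces, of dimension $k$. Let $\beta$ be a nowhere vanishing holomorphic $k$-vector on it. Take $\gamma=\beta\,\partial_1\cdots\partial_q$ and compare the $0$-form components in (6). By Proposition 5.3,
$$\langle\gamma,f_q\wedge dz\rangle=\langle\gamma,g\wedge dz\rangle .$$
Restricting to $\Sigma$ gives $\langle\beta,f_q-g\rangle=0$ in $H^k(\Sigma,\mathcal O_\Sigma)$. Pairing with $\beta$ is an isomorphism $H^k(\Sigma,\Omega^k_\Sigma)\to H^k(\Sigma,\mathcal O_\Sigma)$. So $\int_\Sigma(f_q-g)=0$, and therefore $f_q\equiv g\pmod{s_1}$.

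### Step 4. The operator $s_1^\sharp$ is zero on $H(\operatorname{Tot}T)$.

The divergence $\Delta:T^u\to T^u$ is a morphism in $\mathcal S$ and a derivation of the Schouten bracket. So its commutator with $[y,-]$ is $\pm[\operatorname{div}y,-]$ for every vector field $y$. It follows that
$$[Q,\epsilon\widehat\Delta j]=\pm\,\epsilon\,[\operatorname{div}\omega,j(-)].$$
The right side is contraction with the linear part of $\operatorname{div}\omega$, which is a nonzero multiple of $s_1$. Hence $s_1^\sharp$ is null-homotopic.

Steps 3 and 4 show that, for every dg Lie algebroid,
$$\Phi=\mathrm{hkr}\circ g^\sharp,\qquad\Psi=g\wedge\mathrm{hkr}^* .$$

### Step 5. The series $g$ equals $\hat A^{1/2}$.

By Step 2, $g\hat A^{-1/2}=\exp\sum_k b_ks_{2k}$ for some numbers $b_k$.

For $\mathfrak{sl}_2[1]$ we have $H^0(\operatorname{Tot}T)=S(\mathfrak{sl}_2)^{\mathfrak{sl}_2}=K[c]$, where $c$ is the Casimir element. The map $\Phi$ is an algebra isomorphism, and by Fact C so is $\mathrm{hkr}\circ(\hat A^{1/2})^\sharp$. So $(g\hat A^{-1/2})^\sharp$ is an algebra automorphism of $K[c]$.

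Suppose that $k$ is minimal with $b_k\ne0$. Comparing polynomial degrees shows that $s_{2k}^\sharp$ is a derivation of $K[c]$.

Now $s_{2k}(x)=\pm\operatorname{tr}(\mathrm{ad}_x^{2k})$ is a nonzero multiple of the $k$-th power of the Killing form. So $s_{2k}^\sharp$ is a nonzero multiple of $\square^k$, where the Laplacian $\square$ satisfies
$$\square c^m=2m(2m+1)c^{m-1}.$$
For $k=1$ we have $\square c^2=20c\ne12c=2c\,\square c$. For $k\ge2$ we have $\square^kc=0$ but $\square^kc^k\ne0$. In neither case is $\square^k$ a derivation. So all $b_k$ vanish.

This proves the Theorem for $t=0$.

## 7. From $\hat A$ to the Todd class

Suppose that a $1$-form $\alpha$ of total degree $0$ satisfies $d\alpha=Q\alpha=0$. Then $\alpha^\sharp$ is a derivation of the dg Gerstenhaber algebra $\operatorname{Tot}T$, and $[\iota_\gamma,\alpha\wedge]=\iota_{\alpha^\sharp\gamma}$. So $(e^{t\alpha^\sharp},e^{-t\alpha}\wedge)$ is a strict automorphism of the dg Cartan calculus. This observation is from [CV1, LSX3].

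It remains to represent $s_1$ by such an $\alpha$, after passing to a quasi-isomorphic calculus.

A finitely generated projective graded module is Zariski locally free. Choose homogeneous even elements $h_1,\dots,h_n\in A$ that generate the unit ideal and such that each $L[h_i^{-1}]$ is free.

Let $A'$ be the Thom–Whitney algebra of this cover. Its elements are the face-compatible families
$$a_S\in\Omega_{\rm pol}(\Delta^S)\otimes A[h_i^{-1}:i\in S],\qquad\emptyset\ne S\subset\{1,\dots,n\}.$$
Its internal differential is $Q+d_\Delta$. Let $L$ act trivially on the forms on the simplices, and put $L'=A'\otimes_AL$. This is a dg Lie algebroid.

The finite augmented Čech complex of each $T^p$ and each $\Omega^{-p}$ is exact. So $(A,L)\to(A',L')$ induces a quasi-isomorphism of dg Cartan calculi, which preserves the class $s_1$.

Let $\nabla_i$ be the flat connection defined by a basis of $L[h_i^{-1}]$. Then $\nabla=\sum_it_i\nabla_i$ is a connection on $L'$, where the $t_i$ are the barycentric coordinates.

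The supertrace of the curvature is an affine function of the connection, and $L'$ kills the $t_i$. Hence $\operatorname{str}(\nabla^2)=0$. The cocycle $\alpha=\operatorname{str}[Q,\nabla]$ represents $s_1$, and
$$d\alpha=\pm\,Q\operatorname{str}(\nabla^2)=0 .$$

We thus have a zigzag of quasi-isomorphisms from the Cartan calculus of $(A,L,Q)$ to itself that induces $(e^{ts_1^\sharp},e^{-ts_1}\wedge)$. Composing it with (3) proves the Theorem for every $t$. ∎

## References

[C] D. Calaque, *Formality for Lie algebroids*, Comm. Math. Phys. 257 (2005).

[CRV] D. Calaque, C. Rossi, M. Van den Bergh, *Căldăraru's conjecture and Tsygan's formality*, Ann. of Math. 176 (2012); arXiv:0904.4890.

[CV1] D. Calaque, M. Van den Bergh, *Hochschild cohomology and Atiyah classes*, Adv. Math. 224 (2010); arXiv:0708.2725.

[CV2] D. Calaque, M. Van den Bergh, *Global formality at the $G_\infty$-level*, Mosc. Math. J. 10 (2010); arXiv:0710.4510.

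[DRW] V. Dolgushev, C. Rogers, T. Willwacher, *Kontsevich's graph complex, GRT, and the deformation complex of the sheaf of polyvector fields*, Ann. of Math. 182 (2015); arXiv:1211.4230.

[DTT1] V. Dolgushev, D. Tamarkin, B. Tsygan, *The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal*, J. Noncommut. Geom. 1 (2007); arXiv:math/0605141.

[DTT2] V. Dolgushev, D. Tamarkin, B. Tsygan, *Formality of the homotopy calculus algebra of Hochschild (co)chains*, arXiv:0807.5117.

[F] S. Farr, *Derived operadic centers in algebraic geometry and deformation quantization*, arXiv:2607.05455.

[H] V. Hinich, *Homological algebra of homotopy algebras*, Comm. Algebra 25 (1997).

[Ka] M. Kapranov, *Rozansky–Witten invariants via Atiyah classes*, Compositio Math. 115 (1999).

[Ko] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003).

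[KS] M. Kontsevich, Y. Soibelman, *Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry*, Lecture Notes in Phys. 757 (2009).

[LSX1] H.-Y. Liao, M. Stiénon, P. Xu, *Formality theorem for differential graded manifolds*, C. R. Math. 356 (2018).

[LSX2] H.-Y. Liao, M. Stiénon, P. Xu, *Formality and Kontsevich–Duflo type theorems for Lie pairs*, Adv. Math. 352 (2019); arXiv:1605.09722.

[LSX3] H.-Y. Liao, M. Stiénon, P. Xu, *Duflo–Kontsevich-type isomorphisms for Tamarkin–Tsygan calculi of dg manifolds*, arXiv:2608.07362.

[LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.

[MS] J. Milnor, J. Stasheff, *Characteristic Classes*, Princeton University Press, 1974.

[R] G. Rinehart, *Differential forms on general commutative algebras*, Trans. Amer. Math. Soc. 108 (1963).

[S] B. Shoikhet, *On the Duflo formula for $L_\infty$-algebras and $Q$-manifolds*, arXiv:math/9812009.

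[T] D. Tamarkin, *Another proof of M. Kontsevich formality theorem*, arXiv:math/9803025.

[W] T. Willwacher, *The homotopy braces formality morphism*, Duke Math. J. 165 (2016); arXiv:1109.3520.
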